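\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\baselineskip=16pt

\begin{center}
{\bf\Large
A Short Proof of Jin's Refinement of\\
\vspace{0.1in}
Freiman's $3k-3$ Theorem}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}

\centerline{Abstract}

Jin showed that a finite set $A$ of integers with $|A+A|=3|A|-3$ has an
arithmetic progression of length $2|A|-1$ in its sumset, unless $A$ is a
bi-arithmetic progression, a copy of one six-point configuration, or a member
of two explicit families. We give a short proof of the full theorem. Like Jin,
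we begin by using Freiman's $3k-3$ theorem to bound the diameter of $A$.
Everything after that step is elementary and self-contained, and rests on one
counting identity for the holes of $A$.

\end{quote}

\section{Introduction and Propositions}

For sets $X,Y$ of integers, put $X+Y=\{x+y:x\in X,\,y\in Y\}$, $2X=X+X$, and
$t\pm X=\{t\pm x:x\in X\}$. The interval $[a,b]$ consists of the integers $t$
with $a\leqslant t\leqslant b$, and $X(a,b)$ stands for $|X\cap[a,b]|$.

Two subsets of abelian groups are {\it Freiman isomorphic} if some bijection
between them preserves the relation $a+b=c+d$ in both directions.
A {\it bi-arithmetic progression} is a union of two nonempty arithmetic
progressions $I_0,I_1$ with a common difference such that no two of $2I_0$,
$I_0+I_1$, $2I_1$ meet. The starting point of the subject is the following
classical result \cite[Chapter 1]{freiman1}.

\begin{theorem}[G.\ A.\ Freiman]\label{3k-3}
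A finite set $A\subseteq\z$ with $|A|\geqslant2$ and $|2A|=3|A|-3$ is a
bi-arithmetic progression, or lies in an arithmetic progression with at most
$2|A|-1$ terms, or is Freiman isomorphic to
\[K_6=\{(0,0),(0,1),(0,2),(1,0),(1,1),(2,0)\}\subseteq\z^2.\]
\end{theorem}

About sets that already lie in such a short progression, Theorem \ref{3k-3}
says nothing. For smaller sumsets, finer information was obtained in
\cite{freiman2}.

\begin{theorem}[G.\ A.\ Freiman, 2009]\label{long}
If $A\subseteq\z$ is finite and $|2A|\leqslant3|A|-4$, then some arithmetic
progression with $2|A|-1$ terms lies in $2A$.
\end{theorem}

Bardaji and Grynkiewicz \cite{BG} extended Theorem \ref{long} to two different
summands. Jin \cite{jin} settled the boundary case $|2A|=3|A|-3$, where new
exceptions appear; his result is Theorem \ref{main} below. After an initial
appeal to Theorem \ref{3k-3}, his proof cuts $A$ into pieces, applies Freiman's
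inverse theorems again to the pieces, and searches for surplus sums through a
long case analysis, four levels deep.

We keep the initial appeal to Theorem \ref{3k-3} and replace the rest. No other
result is quoted in the proof. The main tool is the identity (\ref{key}), which
holds whenever two consecutive stable holes of $A$ occur in the wrong order.
Its left side is a sum of four nonnegative integers, and its right side turns
out to be $0$ or $1$. This leaves very little room for such pairs, and the
structure of $A$ can then be read off from the order of its holes.

Several ingredients are borrowed. Stable holes, the count of unstable holes,
and the estimate for a closest pair in the wrong order come from
\cite{freiman2}; see also \cite{BG}. For the sets treated in our Section
\ref{dense}, Jin derived anti-symmetry from the equality case of that estimate,
and our Lemma \ref{shift} is a form of his Claim 3. The proof of Proposition
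\ref{clifford} imitates the usual proof of Clifford's theorem on algebraic
curves \cite[Section IV.5]{hartshorne}; sharp density bounds for sets of that
kind are given in \cite{PR}. What we add is the exact identity, which also
covers the sets where Jin's exceptions occur, its use on all wrongly ordered
pairs at once, and Claims \ref{one} and \ref{split}.

The exceptions are described in the following terms from \cite{jin}.

\begin{definition}\label{terms}
Suppose that $B\subseteq[u,v]$ and $|B|=\frac12(v-u+1)$. In $[u,v]$, the set
$B$ is called
\begin{itemize}
\item {\bf anti-symmetric} if, for each $t\in[u,v]$, we have $t\in B$ exactly
when $u+v-t\notin B$;
\item {\bf left dense} if $B(u,t)>\frac12(t-u+1)$ whenever $u\leqslant t<v$;
\item {\bf right dense} if $B(t,v)>\frac12(v-t+1)$ whenever $u<t\leqslant v$.
\end{itemize}
A left dense anti-symmetric $B$ is {\bf additively minimal} if the set
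$B^+=B\cup\{v+1\}$ satisfies
\[2B^+=[2u,u+v-1]\cup(v+1+B^+).\]
A right dense anti-symmetric $B$ is {\bf additively minimal} if the set
$B^-=B\cup\{u-1\}$ satisfies
\[2B^-=[u+v+1,2v]\cup(u-1+B^-).\]
\end{definition}

A reflection of $\z$ interchanges the left and right notions. We call $u+v-t$
the {\it mirror image} of $t$ in $[u,v]$. For $X\subseteq\z$ let
\[\beta_X(u,v)=|[u,v]\smallsetminus X|-X(u,v).\]
This quantity is additive over adjacent intervals and is $0$ on an empty
interval. The first two propositions below are standard.

\begin{proposition}\label{mirror}
If $u+v\notin2X$, then $\beta_X(u,v)$ is the number of $t\in[u,v]$ such that
neither $t$ nor its mirror image is in $X$. In particular
$\beta_X(u,v)\geqslant0$, and equality makes $X\cap[u,v]$ anti-symmetric in
$[u,v]$.
\end{proposition}

\noindent{\bf Proof}\quad The mirror images of the elements of $X\cap[u,v]$
are $X(u,v)$ distinct points of $[u,v]\smallsetminus X$. The remaining points
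of $[u,v]\smallsetminus X$ are the ones described.\done

\begin{proposition}\label{ap}
Let $X,Y$ be finite nonempty sets of integers.
\begin{enumerate}
\item $|X+Y|\geqslant|X|+|Y|-1$. If equality holds and $|X|,|Y|\geqslant2$,
then $X$ and $Y$ are arithmetic progressions with a common difference.
\item If $X,Y$ are disjoint arithmetic progressions with a common difference
and $A=X\cup Y$ satisfies $|2A|=3|A|-3$, then $A$ is a bi-arithmetic
progression.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof}\quad Part 1: List the elements as $x_1<x_2<\cdots$ and
$y_1<y_2<\cdots$. Going from the least sum $x_i+y_j$ to the greatest by raising
one index at a time gives $|X|+|Y|-1$ increasing sums. If equality holds, all
routes give the same list, so $x_{i+1}+y_j=x_i+y_{j+1}$ for all $i<|X|$ and
$j<|Y|$.

Part 2: The sizes of $2X$, $X+Y$, $2Y$ add up to $3|A|-3$, so these sets are
pairwise disjoint.\done

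\begin{proposition}\label{clifford}
Let $u\geqslant0$ be even and let $0\in P\subseteq[0,u]$ satisfy
\[|P|=\tfrac12u+1\quad\mbox{and}\quad(2P)\cap[0,u+1]=P.\]
If $P\neq\{0,2,\ldots,u\}$, then $u\geqslant4$ and $C=P\smallsetminus\{0\}$ is
right dense, anti-symmetric, and additively minimal in $[1,u]$.
\end{proposition}

\noindent{\bf Proof}\quad As $u+1\notin2P$ and $\beta_P(1,u)=0$, the set $C$ is
anti-symmetric in $[1,u]$. If $1\in P$, repeated addition of $1$ would put
$u+1$ in $P$. So $1\notin P$ and $u\in P$. Since $P\neq\{0,2,\ldots,u\}$, this
forces $u\geqslant4$.

If $C$ is not right dense, then $\beta_P(s+1,u)\geqslant0$ for some
$s\in[1,u-1]$. The complement of $[s+1,u]$ in $[1,u]$ is $[1,s]$ and its mirror
image is $[1,u-s]$, so
\[\beta_P(1,s)=\beta_P(1,u-s)=-\beta_P(s+1,u)\leqslant0.\]
Thus $X=P\cap[0,s]$ and $Y=P\cap[0,u-s]$ satisfy $|X|\geqslant\frac12s+1>1$ and
$|Y|\geqslant\frac12(u-s)+1>1$. Now $X+Y\subseteq P$ while
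$|X|+|Y|-1\geqslant|P|$. By Proposition \ref{ap}, $P=X+Y$ is an arithmetic
progression. It runs from $0$ to $u$ in $\frac12u$ steps, so it is
$\{0,2,\ldots,u\}$, a contradiction.

Hence $\beta_P(t,u)<0$ for all $t\in[2,u]$, and Proposition \ref{mirror} gives
$t+u\in2P$ for these $t$. Therefore $2P=[u+2,2u]\cup P$, which is additive
minimality.\done

\section{Main Theorem}

Translating and dilating, we normalize the finite set $A\subseteq\z$ so that
\begin{equation}\label{normal}
\min A=0,\qquad\gcd(A)=1,\qquad\max A=n.
\end{equation}

\begin{theorem}[R.\ Jin]\label{main}
Let $A$ satisfy (\ref{normal}), $|A|\geqslant2$, and $|2A|=3|A|-3$. Then at
least one of the following holds.
\begin{enumerate}
\item $A$ is a bi-arithmetic progression.
\item There are $2|A|-1$ consecutive integers in $2A$.
\item $A$ is Freiman isomorphic to $K_6$.
\item $|A|=\frac12(n+2)$, and $A$ has one of the forms $T_{k,n}$, $n-T_{k,n}$,
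$S_{u,n}$, where
\begin{align*}
T_{k,n}&=\{0,2,\ldots,2k\}\cup B\cup\{n\},&&0\leqslant k\leqslant\tfrac12n-2,\\
S_{u,n}&=\{0\}\cup C\cup D\cup\{n\},&&4\leqslant u\leqslant n-6.
\end{align*}
Here $B$ is left dense in $[2k,n-1]$, $C$ is right dense in $[1,u]$, $D$ is
left dense in $[u+2,n-1]$, and each of the three is anti-symmetric and
additively minimal in its interval.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof of Theorem \ref{main}}\quad Suppose that parts 1 and 3
fail, and write $\beta$ for $\beta_A$. Theorem \ref{3k-3} gives
$n\leqslant2|A|-2$, that is,
\begin{equation}\label{total}
\beta(0,n)=n+1-2|A|\leqslant-1.
\end{equation}
By Proposition \ref{ap}, we reach a contradiction whenever we split $A$ into
two arithmetic progressions with a common difference.

A {\it hole} is an element of $H=[0,n]\smallsetminus A$, and a {\it gap} is a
maximal nonempty interval of holes. Define
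\begin{align*}
L&=\{t\in H:t\notin2A\},&U&=H\smallsetminus(L\cup R),\\
R&=\{t\in H:n+t\notin2A\},&Z&=L\cap R.
\end{align*}
The holes in $L$, $R$, and $U$ are {\it left stable}, {\it right stable}, and
{\it unstable}, respectively. The words ``by symmetry'' refer to the reflection
$t\mapsto n-t$, which preserves our assumptions and interchanges left and right
stability.

Since $2A$ contains $A$ and $n+A$, the integers of $[0,2n]$ missing from $2A$
are those of $L$ and of $n+R$. Hence $|L|+|R|=2n+4-3|A|$. Also
$n+1-|A|=|H|=|L|+|R|-|Z|+|U|$. Combining the two, we get
\begin{equation}\label{count}
|Z|-|U|=\beta(0,n)+2.
\end{equation}
If $z\in Z$, then $\beta(0,z)$ and $\beta(z,n)$ are nonnegative by Proposition
\ref{mirror}, and their sum is $\beta(0,n)+1\leqslant0$. Thus
\begin{equation}\label{double}
z\in Z\quad\Longrightarrow\quad\beta(0,z)=\beta(z,n)=0
\ \mbox{ and }\ |A|=\tfrac12(n+2).
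\end{equation}

Call $(y,x)$ an {\it inversion} if $y\in R$, $x\in L$, $y<x$, and every hole
strictly between $y$ and $x$ is unstable. Whenever $s\in R$, $t\in L$, and
$s<t$, the interval $[s,t]$ contains an inversion: take a closest such pair
inside it.

\begin{lemma}\label{identity}
Every inversion $(y,x)$ satisfies
\begin{equation}\label{key}
\beta(0,x)+\beta(y,n)+A(y,x)+|U\smallsetminus[y,x]|=|Z|,
\end{equation}
and all four terms on the left are nonnegative.
\end{lemma}

\noindent{\bf Proof}\quad There are $2+U(y,x)$ holes in $[y,x]$. By
(\ref{count}),
\begin{align*}
\beta(0,x)+\beta(y,n)&=\beta(0,n)+\beta(y,x)\\
&=(|Z|-|U|-2)+(2+U(y,x)-A(y,x)).
\end{align*}
This is (\ref{key}). Nonnegativity follows from Proposition \ref{mirror}.\done

\begin{lemma}\label{shift}
Suppose that $U=\emptyset$, $x\in L$, $\beta(0,x)=0$, and $x+1\notin A$. Then
$A\cap[0,x]$ is an interval.
\end{lemma}

\noindent{\bf Proof}\quad Otherwise some hole $t<x$ has $t+1\in A$.
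Anti-symmetry in $[0,x]$ gives $x-t\in A$, so $x+1\in2A$. Also
$\beta(x+1,n)=\beta(0,n)<0$, so $n+x+1\in2A$ by Proposition \ref{mirror}. The
hole $x+1$ is then unstable, a contradiction.\done

\subsection{Proof of Theorem \ref{main} when $|A|>\frac12(n+2)$}\label{dense}

Here $Z=\emptyset$ by (\ref{double}). We first show that there is no inversion.
By Lemma \ref{identity}, any inversion $(y,x)$ satisfies
\begin{equation}\label{rigid}
\beta(0,x)=\beta(y,n)=0\quad\mbox{and}\quad U\subseteq[y,x]\subseteq H.
\end{equation}
In particular $A\cap[0,x]$ and $A\cap[y,n]$ are anti-symmetric in $[0,x]$ and
$[y,n]$.

Suppose that an inversion $(y,x)$ exists. Then $x-1$ and $y+1$ are holes, so
their respective mirror images $1$ and $n-1$ belong to $A$. It follows that
{\it every gap $[s,t]$ without unstable holes contains an inversion}. Indeed,
$s=(s-1)+1$ and $n+t=(t+1)+(n-1)$ lie in $2A$, so $s\in R\smallsetminus L$ and
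$t\in L\smallsetminus R$.

Since $A$ is not a union of two intervals, it has a gap disjoint from $[y,x]$.
By (\ref{rigid}) this gap has no unstable hole, so it contains a second
inversion. Applying (\ref{rigid}) to both inversions gives $U=\emptyset$. Hence
every gap contains an inversion, and every inversion has the form $(x-1,x)$.

Take an inversion $(x-1,x)$ in the last gap. As there is an earlier gap,
$A\cap[0,x]$ is not an interval, so $x+1\in A$ by Lemma \ref{shift}. Since
$n+x-1\notin2A$, we get $n-2\notin A$. By symmetry, $2\notin A$.

Now let $(x-1,x)$ be any inversion. The mirror images of the hole $2$ in
$[0,x]$ and of the hole $n-2$ in $[x-1,n]$ are $x-2$ and $x+1$, so both are in
$A$. Thus every gap has exactly two elements, and the last inversion is
$(n-3,n-2)$. By anti-symmetry in $[0,n-2]$, the maximal intervals of
$A\cap[0,n-2]$ are the mirror images of the gaps, so they also have two
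elements. Therefore
\[A=\{0,4,\ldots,n-1\}\cup\{1,5,\ldots,n\},\]
a contradiction.

So there is no inversion. Since also $Z=\emptyset$, the numbers
$l=\max(L\cup\{-1\})$ and $r=\min(R\cup\{n+1\})$ satisfy $l<r$. The set $2A$
contains $[l+1,n+r-1]$. As $\beta(0,l)\geqslant0$ and $\beta(r,n)\geqslant0$,
\[n+1-2|A|=\beta(0,n)\geqslant\beta(l+1,r-1)\geqslant-(r-l-1).\]
The length $n+r-l-1$ of that interval is thus at least $2|A|-1$, and part 2
holds.

\subsection{Proof of Theorem \ref{main} when $|A|=\frac12(n+2)$}

Now $n$ is even, and (\ref{count}) reads $|Z|=|U|+1$. Fix $z\in Z$.

\begin{claim}\label{one}
$Z=\{z\}$ and $U=\emptyset$.
\end{claim}

\noindent{\bf Proof of Claim \ref{one}}\quad The set $\tilde A=A+n\z$ consists
of exactly half of the residue classes modulo $n$, and $\tilde A\cap[0,n]=A$.
Let $p$ be its least positive period and write $n=pq$. Observe that
$Z=[0,n-1]\smallsetminus2\tilde A$. Because $\tilde A$ has density one half,
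\[t\notin2\tilde A\iff t-\tilde A=\z\smallsetminus\tilde A.\]
The right side holds for $t=z$, so it holds exactly when
$t\equiv z\pmod p$. Hence $|Z|=q$ and $|U|=q-1$.

There are $\frac12p$ classes modulo $p$ outside $\tilde A$. Each of them,
except the class of $z$, contains a sum $a+b$ with $a,b\in A\cap[0,p-1]$. Since
$a+ip$ and $b+ip$ are in $A$ for $0\leqslant i<q$, we have $a+b+jp\in2A$ for
$0\leqslant j\leqslant2q-2$. The $q-1$ numbers $a+b+jp$ with
$0\leqslant j\leqslant q-2$ are less than $n$, so they are unstable holes.
Consequently
\[(\tfrac12p-1)(q-1)\leqslant|U|=q-1.\]
If $q>1$, then $p=2$ or $p=4$. The first contradicts $\gcd(A)=1$, and the
second splits $A$ into two progressions of difference $4$. So $q=1$.\done

Every hole is now in $L$ or in $R$, and for an inversion $(y,x)$ the identity
(\ref{key}) becomes
\begin{equation}\label{key1}
\beta(0,x)+\beta(y,n)+(x-y-1)=1.
\end{equation}

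\begin{claim}\label{split}
There is $w\in[-1,n+1]$ with $w\equiv z\pmod n$ such that all holes
$t\leqslant w$ are in $L$ and all holes $t\geqslant w$ are in $R$.
\end{claim}

\noindent{\bf Proof of Claim \ref{split}}\quad By symmetry, three cases
suffice.

\medskip

\noindent{\bf Case 1}\quad $1\in A$ and $n-1\in A$.

\medskip

From $n+z\notin2A$ we get $z+1\notin A$. By (\ref{double}) and Lemma
\ref{shift}, $A\cap[0,z]$ is an interval. By symmetry, so is $A\cap[z,n]$. Then
$A$ is a union of two intervals, a contradiction.

\medskip

\noindent{\bf Case 2}\quad $1\in A$ and $n-1\notin A$.

\medskip

Let $x=\min L$. As $1\in A$ and $x\notin2A$, the number $x-1$ is a hole. It is
not in $L$, so $(x-1,x)$ is an inversion, and $\beta(x-1,n)\leqslant1$ by
(\ref{key1}). The holes $x$ and $n-1$ are mirror images in $[x-1,n]$, so by
Proposition \ref{mirror} they coincide. Thus $L=\{n-1\}=Z$, every hole is in
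$R$, and we take $w=-1$.

\medskip

\noindent{\bf Case 3}\quad $1\notin A$ and $n-1\notin A$.

\medskip

If there is no inversion, then $\max L=z=\min R$, and we take $w=z$. Suppose
instead that inversions exist, and let $(y,x)$ be any one of them.

If $x=y+1$, then the holes $1,y$ are mirror images in $[0,x]$, and the holes
$x,n-1$ are mirror images in $[y,n]$. Proposition \ref{mirror} makes both
$\beta(0,x)$ and $\beta(y,n)$ positive, contrary to (\ref{key1}). Hence
(\ref{key1}) gives $x=y+2$ and $\beta(0,x)=\beta(y,n)=0$. In particular $[0,x]$
has even size, so {\it every inversion consists of two odd numbers}. Moreover,
anti-symmetry gives $2=x-y\in A$ and $n-2=n+y-x\in A$.

There is an even hole, since $|A|=\frac12n+1$ and $\gcd(A)=1$. The greatest
even hole $s$ is in $L$, because $n+s=(s+2)+(n-2)\in2A$. Let $t$ be the least
even element of $L$. As $2\in A$ and $t\notin2A$, the number $t-2$ is a hole,
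and it is in $R$ by the choice of $t$. So $[t-2,t]$ contains an inversion,
although it contains only one odd number. This contradiction proves the
claim.\done

It remains to read off part 4. The number $w$ is $z$, $-1$, or $n+1$. In each
case $w$ is odd and $A(0,w)=\frac12(w+1)$; for $w=z$ this is (\ref{double}).
Also $w\notin2A$, since $2A$ misses the class of $z$ modulo $n$. Put
$P=A\cap[0,w]$ and $Q=A\cap[w,n]$. Claim \ref{split} gives $(2P)\cap[0,w]=P$,
so Proposition \ref{clifford} applies with $u=w-1$, unless $w=-1$ and $P$ is
empty. This yields (i) below, and (ii) follows by symmetry.
\begin{enumerate}
\item[(i)] Either $P$ is the set of even numbers in $[0,w]$, or $w\geqslant5$
and $P\smallsetminus\{0\}$ is right dense, anti-symmetric, and additively
minimal in $[1,w-1]$.
\item[(ii)] Either $Q$ is the set of even numbers in $[w,n]$, or
$w\leqslant n-5$ and $Q\smallsetminus\{n\}$ is left dense, anti-symmetric, and
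additively minimal in $[w+1,n-1]$.
\end{enumerate}
Since $A=P\cup Q$ and $\gcd(A)=1$, the first alternative cannot hold in both
(i) and (ii). If it holds only in (i), then $w+1\in Q$ by left density, and $A$
has the form $T_{k,n}$ with $2k=w+1\in[0,n-4]$. If it holds only in (ii), then
by symmetry $A$ has the form $n-T_{k,n}$. If it holds in neither, then $A$ has
the form $S_{u,n}$ with $u=w-1\in[4,n-6]$. Theorem \ref{main} is proved.\done

\section{Questions}

Jin \cite[Question 3.3]{jin} asked for a direct description of the additively
minimal sets. Proposition \ref{clifford} identifies them with familiar objects.
A {\it symmetric numerical semigroup with Frobenius number $F$} is a set $S$ of
nonnegative integers that contains $0$, is closed under addition, and satisfies
$t\in S\iff F-t\notin S$ for all $t\in\z$. The link between numerical
semigroups and sets without unstable holes was noted at the end of \cite{BG}.

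\begin{proposition}
Let $u\geqslant4$. A set $C$ is right dense, anti-symmetric, and additively
minimal in $[1,u]$ if and only if $C=S\cap[1,u]$ for a symmetric numerical
semigroup $S$ with Frobenius number $u+1$ and $2\notin S$.
\end{proposition}

\noindent{\bf Proof}\quad Given $S$, apply Proposition \ref{clifford} to
$S\cap[0,u]$. Given $C$, let $S=\{0\}\cup C\cup\{t:t\geqslant u+2\}$. This set
is closed under addition because $C$ is additively minimal, and symmetric
because $C$ is anti-symmetric. Right density gives $u-1\in C$, so
$2\notin S$.\done

Jin \cite[Question 3.2]{jin} also asked about $|2A|=3|A|-2$. When
$|2A|=3|A|-3+c$, the proof of Lemma \ref{identity} gives (\ref{key}) with
$|Z|+c$ on the right side.

\begin{question}
Does this identity with $c=1$ lead to a comparably short classification of the
sets satisfying (\ref{normal}), $n\leqslant2|A|-2$, and $|2A|=3|A|-2$?
\end{question}

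\end{document}
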